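\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{pratt}{Pratt's theorem}
\newtheorem*{aczel}{Acz\'el's theorem}
\newtheorem*{csw}{CSW's theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\scshape Outside options and risk attitude\\ beyond expected utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curello, Sinander and Whitmeyer (2025) showed that under expected utility, given boundedness and Lipschitz hypotheses, acquiring an outside option is behaviourally the same as becoming less risk-averse. We determine exactly how far this equivalence extends. Among all continuous and strictly monotone theories of choice under risk, it holds on all finite sets of alternatives for rank-dependent utility with power weighting of cumulative probabilities, and for no other theory. No separability, smoothness or affine invariance is assumed. Within this family, and on arbitrary sets of alternatives, we replace the boundedness and Lipschitz hypotheses with a necessary and sufficient condition.
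\end{abstract}

\section{Introduction}

A person who gambles readily may have a taste for risk, or she may have somewhere to go if the gamble fails. An entrepreneur who can return to salaried work is an example. It matters for the measurement of risk attitude whether these two explanations can be told apart.

The main theorem of Curello, Sinander and Whitmeyer (2025, henceforth CSW) says that they cannot: an outside option acts like a switch to a less risk-averse utility function, and every such switch is reproduced by some outside option. The theorem assumes that both utility functions are bounded above and that one is Lipschitz with respect to the other. More importantly, it assumes expected utility. Neither `outside option' nor `less risk-averse' needs expected utility for its definition, so one would like to know for which theories of choice the equivalence is true.

In this paper, we answer that question. By a \emph{theory} we mean any continuous and strictly monotone way of evaluating distributions of utility. A decision-maker with an outside option applies her theory to the distribution of the better of her inside and outside options.

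Our first theorem extends the equivalence to the \emph{power theories}, in which cumulative probabilities are raised to a power $\gamma>0$ before an expectation is taken. It puts no restriction on the alternatives or the utility functions, and it says exactly when a single outside option accounts for all choices at once. Even under expected utility ($\gamma=1$), boundedness is not necessary for this, and the Lipschitz property is not sufficient.

Our second and main theorem is the converse: the power theories are the only ones for which the equivalence holds, even if it is required only on finite sets of alternatives. The equivalence is thus strong enough to determine the functional form of preferences, up to a utility function and one number.

\subsection{Related literature}

The question and the model are CSW's, and we refer to them for the history of the idea that fallbacks encourage risk-taking. Our Theorem~\ref{thm:ident} builds on their observation that the outside option's CDF is the derivative of the map from true to effective utility. Their Theorem~3 fixes expected utility and asks which transformations of a decision problem reduce risk-aversion; our Theorem~\ref{thm:special} fixes the transformation and varies the theory. Whitmeyer (2026) shows that outside options raise the demand for risk of growth-optimal investors and of rationally inattentive agents. We know of no earlier classification of the theories for which the equivalence holds.

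Power theories are special cases of Quiggin's (1982) rank-dependent utility. Power weighting, of cumulative or of decumulative probabilities, has been axiomatised by Grant and Kajii (1998), Safra and Segal (1998), and Diecidue, Schmidt and Zank (2009), using weakened forms of the independence axiom. We assume no such axiom, though we derive one along the way. One step of our proof reduces to a homogeneous associativity equation, a device familiar from Bohnenblust's (1940) characterisation of $L^p$ spaces.

\subsection{Roadmap}

Sections~\ref{sec:setup} and~\ref{sec:oo} contain the background and the model. Section~\ref{sec:ident} treats identification under power theories (Theorem~\ref{thm:ident}), and section~\ref{sec:special} gives the classification (Theorem~\ref{thm:special}). Full proofs are in the appendices.

\section{Setup and background}
\label{sec:setup}

Let $X$ be a non-empty set of alternatives, and $\Delta^0(X)$ the set of finitely supported lotteries over $X$. We identify an alternative with the lottery degenerate at it. A \emph{preference} is a complete and transitive relation on $\Delta^0(X)$. `Increasing' and `decreasing' are meant weakly.

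\subsection{Theories of choice under risk}

Let $\LL$ be the set of CDFs of finitely supported distributions on $\R$, and let $\delta_k\in\LL$ be the CDF degenerate at $k$. Inequalities, products and powers of CDFs are pointwise. In particular, $P\le Q$ means that $P$ first-order stochastically dominates $Q$.

\begin{definition}
A \emph{theory} is a map $I:\LL\to\R$ that is
\begin{itemize}[label=--,itemsep=0pt]
\item \emph{normalised:} $I(\delta_k)=k$ for every $k\in\R$;
\item \emph{strictly monotone:} $I(P)>I(Q)$ whenever $P\le Q$ and $P\ne Q$;
\item \emph{continuous:} for each $n$, $I(\sum_{i=1}^n p_i\delta_{k_i})$ is jointly continuous in the probability vector $(p_i)$ and in $(k_i)\in\R^n$.
\end{itemize}
\end{definition}

Given $v:X\to\R$ and $p\in\Delta^0(X)$, write $p_v\in\LL$ for the CDF of $v$ under $p$. Under a theory $I$, the \emph{risk attitude} $v$ generates the preference $\succeq_v$ represented by $p\mapsto I(p_v)$.

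Expected utility is the theory $I(P)=\int k\dd P(k)$. Other examples are rank-dependent utility, $I(P)=\int k\dd(g\circ P)(k)$ for an increasing bijection $g:[0,1]\to[0,1]$, and Gul's (1991) disappointment aversion. We do not require $v$ and its positive affine transformations to generate the same preference.

\begin{definition}
A theory $I$ is a \emph{power theory} if there are $\gamma>0$ and a continuous, strictly increasing $\psi:\R\to\R$ such that
\[
\psi(I(P))=\int\psi\dd(P^\gamma)\quad\text{for every }P\in\LL.
\]
We write $I_\gamma$ for the power theory in which $\psi$ is the identity.
\end{definition}

The function $\psi$ merely relabels the utility scale: $v$ generates the same preference under $I$ as $\psi\circ v$ does under $I_\gamma$. The exponent has behavioural content. Relative to expected utility, $\gamma<1$ shifts weight toward bad outcomes, and $\gamma>1$ toward good ones.

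\subsection{Comparative risk attitude}

Following Yaari (1969), a preference $\succeq$ is \emph{less risk-averse than} $\succeq'$ if for all $x\in X$ and $p\in\Delta^0(X)$, $p\succeq' x$ implies $p\succeq x$, and $p\succ' x$ implies $p\succ x$. Given a theory, we call $u$ less risk-averse than $v$ if $\succeq_u$ is less risk-averse than $\succeq_v$. We use the following form of Pratt's (1964) theorem, which CSW (section~2.1) establish for arbitrary $X$.

\begin{pratt}
Under expected utility, the following are equivalent:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item $u$ is less risk-averse than $v$.
\item $u=\phi\circ v$ for an increasing convex function $\phi$ on the convex hull of $v(X)$ that is strictly increasing on $v(X)$.
\item $u$ and $v$ rank the alternatives alike, and $v(x)<v(y)<v(z)$ implies
\[
\frac{u(y)-u(x)}{v(y)-v(x)}\le\frac{u(z)-u(y)}{v(z)-v(y)}.
\]
\end{enumerate}
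\end{pratt}

\section{The outside-option model}
\label{sec:oo}

As in CSW, the utility of the outside option is a random variable with values in $[-\infty,+\infty)$, where $-\infty$ stands for unavailability. An \emph{outside option} is therefore an increasing right-continuous function $F:\R\to[0,1]$ with $F(k)\to1$ as $k\to+\infty$. For finite $X$, we call $F$ \emph{$X$-valued} if it is concentrated on $v(X)\cup\{-\infty\}$.

The decision-maker draws independently from her chosen lottery $p$ and from $F$, and keeps the better draw. Her final utility has CDF $p_vF$. Since this need not have finite support, we extend $I$ to all CDFs $R$ with support bounded below by
\[
I(R):=\sup\{I(P):P\in\LL,\ P\ge R\}.
\]
For rank-dependent and power theories, this gives the usual integral, by monotone convergence. The \emph{effective preference} $\succeq_{v,F}$ is the one represented by $p\mapsto I(p_vF)$.

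\begin{definition}
An outside option $F$ is \emph{admissible} for $v$ if $I(p_vF)<+\infty$ for every $p\in\Delta^0(X)$, and $F(v(y)-)>0$ for every $y\in X$ with $v(y)>\inf v(X)$.
\end{definition}

The second requirement says that every alternative but the worst sometimes beats the outside option. In this language, CSW's Theorem~1 reads as follows.\footnote{CSW's positivity requirement is slightly stronger than ours in one case: if $v(X)$ has a least and a second-least element, they require $F>0$ between the two. The outside options that we construct in appendix~\ref{app:ident} satisfy this as well.}

\begin{csw}
Assume expected utility. Let $u,v:X\to\R$ be bounded above, with $u$ Lipschitz with respect to $v$. Then $u$ is less risk-averse than $v$ if and only if ${\succeq_u}={\succeq_{v,F}}$ for some admissible $F$.
\end{csw}

\section{Identification}
\label{sec:ident}

\begin{theorem}
\label{thm:ident}
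Let the theory be $I_\gamma$, where $\gamma>0$. For any non-empty set $X$ and any $u,v:X\to\R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $u$ is less risk-averse than $v$.
\item For every non-empty finite $Y\subseteq X$, there is an outside option $F$, admissible for $v|_Y$, such that $\succeq_u$ and $\succeq_{v,F}$ agree on $\Delta^0(Y)$.
\end{enumerate}
In (b), $F$ can be chosen $Y$-valued. The following are also equivalent:
\begin{enumerate}[label=(\alph*$^\star$)]
\item $u$ is less risk-averse than $v$, and there is an $L>0$ such that $Lv-u$ is bounded above and $|u(x)-u(y)|\le L|v(x)-v(y)|$ for all $x,y\in X$.
\item ${\succeq_u}={\succeq_{v,F}}$ for some admissible $F$.
\end{enumerate}
\end{theorem}

The first equivalence says that no finite set of choices can distinguish a fall in risk-aversion from an outside option. For $\gamma=1$, it follows from applying CSW's results to finite subsets.

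The second equivalence contains CSW's theorem. To see this, suppose that $u$ is less risk-averse than $v$, with Lipschitz constant $L$. Then $Lv-u$ increases with $v$, so it is at most $L\sup v(X)-u(x_0)$ for any $x_0\in X$, and is thus bounded above whenever $v$ is. When $v$ is unbounded, the condition on $Lv-u$ is what decides the matter.

\begin{example}
Let $X=[1,+\infty)$ and $v(x)=x$. Both $x+1/x$ and $x-\log x$ are less risk-averse than $v$, with least Lipschitz constant $1$. The first satisfies (a$^\star$), and arises from the outside option with $F(k)^\gamma=1-k^{-2}$ for $k\ge1$. The second violates (a$^\star$), so no single outside option generates it.
\end{example}

The extension to $\gamma\ne1$ rests on the identity $(PF)^\gamma=P^\gamma F^\gamma$: power weighting commutes with taking the better of two independent draws.

\section{What is special about power theories?}
\label{sec:special}

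We now let the theory be arbitrary, and ask when the behaviour generated by outside options is exactly that generated by less risk-averse risk attitudes. We ask this only of finite sets of alternatives, on which boundedness and Lipschitz conditions play no role.

\begin{theorem}
\label{thm:special}
For a theory $I$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item For every non-empty finite $X$ and every $v:X\to\R$,
\[
\{{\succeq_{v,F}}:F\text{ is admissible}\}
=\{{\succeq_u}:u\text{ is less risk-averse than }v\}.
\]
\item The same holds with $F$ restricted to be $X$-valued.
\item $I$ is a power theory.
\end{enumerate}
\end{theorem}

That (c) implies (a) and (b) follows quickly from Theorem~\ref{thm:ident}. For the converse, we have no analogue of Pratt's theorem and no derivatives to work with. The only decrease of risk-aversion that we use is the crudest one: raising the utility of the best alternative.

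\begin{proof}[Sketch proof that (a) or (b) implies (c)]
There are four steps.

First, some outside option must mimic a raise of the best alternative, and so must leave choice among the other alternatives unchanged. Since outside options can only push risk-aversion down, this forces a restricted independence property: indifference between a lottery and a sure thing survives mixing both with a prize at least as good as any that they offer.

Second, we count dimensions. On seven alternatives, the preferences $\succeq_u$ form a seven-parameter family. If the theory failed to be self-similar on each of three disjoint intervals of utility, then outside options would generate an eight-dimensional family. Monotonicity supplies enough regularity to exclude a space-filling map from the former onto the latter.

Third, on an interval of self-similarity, the theory satisfies an associativity equation whose only solutions are of power form. Finally, mimicking a large raise of a barely-best alternative magnifies a small interval into a large one, which spreads the power form over the whole line.
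\end{proof}

The full proof is in appendix~\ref{app:special}.

\begin{remark}
Property (a) includes the requirement that the effective preference have an effective risk attitude $u$ within the same theory. Under expected utility this is automatic (CSW, Observation~2). Our proof uses this requirement, and we do not know whether it can be dispensed with.
\end{remark}

\subsection{One half of the equivalence}

The statement that outside options reduce risk-aversion is much weaker than the equivalence. For rank-dependent utility, it has a simple characterisation.

\begin{proposition}
\label{prop:rdu}
Under rank-dependent utility with weighting function $g$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For all $X$, $v$ and admissible $F$, $\succeq_{v,F}$ is less risk-averse than $\succeq_v$.
\item $g(ab)\le g(a)g(b)$ for all $a,b\in[0,1]$.
\end{enumerate}
\end{proposition}

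For instance, $g(a)=2a-a^2$ satisfies (ii) without being a power. By contrast, (ii) fails for $a=b$ near $1$ if $1-g(1-\varepsilon)\sim\varepsilon^\beta$ as $\varepsilon\to0$ with $\beta<1$. This is the case for Tversky and Kahneman's (1992) weighting of gains. Such a decision-maker may turn down a gamble because she has acquired a fallback.

Even the full inclusion `$\subseteq$' in Theorem~\ref{thm:special}(a) does not imply (c).

\begin{example}
Let $\eta(k):=2$ for $k<0$ and $\eta(k):=1$ for $k\ge0$, and let $I(P):=\int(\delta_0-P^\eta)$. Given an admissible $F$, let $h(\ell):=\int_0^\ell F^\eta$. By change of variable, $I(p_vF)$ and $I(p_{h\circ v})$ differ by a constant, so ${\succeq_{v,F}}={\succeq_{h\circ v}}$. Since $F^\eta$ is increasing,
\[
I(PF)-I(\delta_\ell F)=\int(\delta_\ell-P^\eta)F^\eta\ge F(\ell)^{\eta(\ell)}\,[I(P)-\ell],
\]
and it follows as in appendix~\ref{app:rdu} that $h\circ v$ is less risk-averse than $v$. But $I$ is not a power theory. It gives equal value to $\frac12\delta_{-2}+\frac12\delta_1$ and $\delta_0$, yet values their even mixtures with $\delta_1$ at $5/8$ and $1/2$, whereas a power theory would preserve the tie.
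\end{example}

\appendix

\section{Proof of Theorem~\ref{thm:ident}}
\label{app:ident}

Suppose first that $\gamma=1$. Then $I(p_vF)=\int\chi\circ v\dd p$, where
\[
\chi(\ell):=\int\max\{\ell,k\}\dd F(k)=\ell+\int_\ell^{+\infty}(1-F).
\]
If $F$ is admissible, then $\chi$ is finite, increasing, convex and $1$-Lipschitz, satisfies $\chi(\ell)\ge\ell$, and is strictly increasing on $v(X)$.

\paragraph{(b$^\star$) implies (a$^\star$).}
By uniqueness of expected-utility representations, $\alpha u+\beta=\chi\circ v$ for some $\alpha>0$ and $\beta\in\R$. Thus $u$ is less risk-averse than $v$ by Pratt's theorem, $L:=1/\alpha$ is a Lipschitz constant, and $Lv-u\le\beta/\alpha$.

\paragraph{(a$^\star$) implies (b$^\star$).}
Let $w:=u/L+\beta$, with $\beta$ chosen so that $\inf_X(w-v)=0$. Define $\phi:\R\to\R$ by
\[
\phi(\ell):=\sup\{a\ell+b:a\in[0,1],\ b\in\R,\ av+b\le w\text{ on }X\}.
\]
For any $x\in X$, we have $\ell\le\phi(\ell)\le w(x)+|\ell-v(x)|$. So $\phi$ is finite, and it is increasing, convex and $1$-Lipschitz.

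All chords of the set $\{(v(x),w(x)):x\in X\}$ have slopes in $(0,1]$. By Pratt's theorem, those ending at a given point are no steeper than those starting from it. Each point therefore has a supporting line with slope in $[0,1]$, and so $\phi\circ v=w$.

The function $\phi(\ell)-\ell$ is decreasing and non-negative, with infimum $0$ on $v(X)$, so it vanishes as $\ell\to+\infty$. Let $F$ be the right-hand derivative of $\phi$. It is increasing, right-continuous and $[0,1]$-valued, and $\int_\ell^{+\infty}(1-F)=\phi(\ell)-\ell<+\infty$. Hence $F$ is an outside option with $\chi=\phi$, and ${\succeq_{v,F}}={\succeq_u}$. It is admissible since $\int_{v(x)}^{v(y)}F=w(y)-w(x)>0$ whenever $v(x)<v(y)$.

If $v(x)<v(y)$ are adjacent elements of $v(X)$, then their chord extends to a supporting line. So $F$ is a strictly positive constant on $[v(x),v(y))$.

\paragraph{(a) and (b) are equivalent.}
Property (a) holds if and only if it holds on every finite $Y\subseteq X$, and on a finite set it is equivalent to (a$^\star$). So (a) and (b) are equivalent by the above. For finite $Y$, the $F$ just constructed is constant between adjacent elements of $v(Y)$ and equals $1$ from $\max v(Y)$ on. Resetting it to $F(\min v(Y))$ below $\min v(Y)$ makes it $Y$-valued without changing the effective preference.

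\paragraph{General $\gamma$.}
We have $I_\gamma(PF)=I_1(P^\gamma F^\gamma)$. In particular, $I_\gamma(\delta_\ell F)$ is strictly increasing in $\ell\in v(X)$ for admissible $F$, so each of the four properties implies that $u$ and $v$ rank the alternatives alike. Assume that they do, and identify alternatives that are ranked equally.

For each lottery $p$, there is a unique lottery $p^*$ with $p^*_v=(p_v)^\gamma$, and it also satisfies $p^*_u=(p_u)^\gamma$. The map $p\mapsto p^*$ is a support-preserving bijection of $\Delta^0(X)$, with
\[
I_\gamma(p_u)=I_1(p^*_u)\quad\text{and}\quad I_\gamma(p_vF)=I_1(p^*_vF^\gamma)\quad\text{for every }F.
\]
Hence each property holds under $I_\gamma$ (with $F$) if and only if it holds under $I_1$ (with $F^\gamma$). \qed

\section{Proof of Theorem~\ref{thm:special}}
\label{app:special}

Suppose that (c) holds. Given an admissible $F$, let $u(x):=I(\delta_{v(x)}F)$. This is strictly increasing in $v(x)$, and
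\[
\psi(I(p_vF))=\iint\psi(\max\{\ell,k\})\dd F^\gamma(k)\dd p_v^\gamma(\ell)=\psi(I(p_u)),
\]
so ${\succeq_{v,F}}={\succeq_u}$. Relabelling utilities by $\psi$ turns $I$ into $I_\gamma$. Theorem~\ref{thm:ident} then shows that $u$ is less risk-averse than $v$, and that every risk attitude less risk-averse than $v$ arises from an admissible $X$-valued outside option. Thus (a) and (b) hold.

For the remainder, assume (a) or (b). We shall deduce (c).

\subsection{Preliminaries}

We take alternatives to be real numbers and $v$ to be the identity, so that lotteries are elements of $\LL$. Write $P\succeq Q$ for $I(P)\ge I(Q)$, and $P\succeq^FQ$ for $I(PF)\ge I(QF)$. Let
\[
E_{\lambda,k}:=\lambda+(1-\lambda)\delta_k
\]
be the outside option that is unavailable with probability $\lambda$ and otherwise worth $k$. Note that $E_{\lambda,k}E_{\mu,k}=E_{\lambda\mu,k}$, and that $QE_{\lambda,k}=\lambda Q+(1-\lambda)\delta_k$ if $Q$ is supported on $(-\infty,k]$. Call an outside option \emph{simple} if it is a finite product of options $E_{\lambda,k}$ with $\lambda>0$; equivalently, if it is strictly positive and takes finitely many values.

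We use only the following two consequences of (a) or (b), valid for every finite $X\subseteq\R$.
\begin{enumerate}[label=(H\arabic*)]
\item If $G$ is simple with jumps in $X$, then on $\Delta^0(X)$, $\succeq^G$ is less risk-averse than $\succeq$ and equals $\succeq_u$ for some $u:X\to\R$. (This $u$ is strictly increasing, since $G>0$.)
\item If $z=\max X<z'$, then some outside option $F$ \emph{mimics raising $z$ to $z'$}: for $P,Q\in\Delta^0(X)$, we have $P\succeq^FQ$ if and only if $P'\succeq Q'$, where $P'$ and $Q'$ are obtained by moving the mass at $z$ to $z'$.
\end{enumerate}
To see (H2), note that raising the utility of $z$ yields a less risk-averse risk attitude. Indeed, it weakly improves every lottery and leaves the value of each $x\ne z$ unchanged, while the only lottery weakly preferred to $z$ is $z$ itself.

\begin{lemma}
\label{lem:approx}
For every $P\in\LL$ and every outside option $F$,
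\[
I(PF)=\sup\{I(PG):G\ge F,\ G\text{ simple}\}.
\]
\end{lemma}

\begin{proof}
The inequality `$\ge$' holds by definition. Conversely, take $R\in\LL$ with $R\ge PF$, and let $s_0<\dots<s_m$ be the atoms of $P$ and $R$. Let $G_0$ equal $F(s_0-)$ below $s_0$, equal $F(s_{i+1}-)$ on each $[s_i,s_{i+1})$, and equal $1$ from $s_m$ on. Then $G_0\ge F$ and $PG_0\le R$. For small $\varepsilon>0$, the option $\max\{G_0,\varepsilon\}$ is simple, and by continuity $I(P\max\{G_0,\varepsilon\})\to I(PG_0)\ge I(R)$ as $\varepsilon\to0$.
\end{proof}

The simple options $G\ge F$ are closed under pointwise minimum, so they form a directed set. We write $G\searrow F$ for limits along it. By Lemma~\ref{lem:approx}, $I(PG)\to I(PF)$ as $G\searrow F$, for every $P\in\LL$. If $F$ equals a constant $\lambda>0$ on $(-\infty,k)$, then eventually (once $G\le E_{\lambda,k}$) so does $G$.

\begin{lemma}
\label{lem:mon}
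Let $G$ be simple, $Q\in\LL$ and $x\in\R$. If $Q\succeq^Gx$, then $Q\succeq^{GF}x$ for every outside option $F$. If $Q\succ^Gx$, then $Q\succ^{GF}x$ for every simple $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}, it suffices to treat simple $F$. Let $X$ consist of $x$ and the jumps of $Q$, $G$ and $F$. Take $u$ with ${\succeq^G}={\succeq_u}$ from (H1), and let a hat denote the image of a distribution under $u$, with $-\infty$ fixed. As $u$ is increasing, hats commute with products.

If $Q\succeq^Gx$, then $\widehat Q\succeq u(x)$. Applying (H1) on $u(X)$ gives $\widehat Q\widehat F\succeq\delta_{u(x)}\widehat F$. This says that $QF\succeq_u\delta_xF$, that is, $Q\succeq^{GF}x$. The strict case is identical.
\end{proof}

\begin{lemma}
\label{lem:mimic}
Let $X$ have least element $a$ and three greatest elements $k<s<z$, where $a<k$. If $F$ mimics raising $z$, then $0<F(a)=F(k)<1$.
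\end{lemma}

Since the values of $F$ below $a$ are irrelevant, we may then take $F$ to be constant on $(-\infty,k]$.

\begin{proof}
The preferences $\succeq^F$ and $\succeq$ agree on lotteries over $X\setminus\{z\}$. Thus $F(k)>0$, since otherwise $a\sim^Fk$.

Suppose that $F(a)<F(k)$. By right-continuity, there are $r\in(a,k)$ and $\lambda\in(0,1)$ with $F(r)\le\lambda F(k)$. Then $F\le E_{\lambda,r}F^+$, where $F^+:=\max\{F,F(k)\}$. The lottery on $\{a,s\}$ that is indifferent to $k$ is strictly improved by multiplication by $E_{\lambda,r}$. Worsening it slightly gives a lottery $Q$ on $\{a,s\}$ with $k\succ Q$ and $QE_{\lambda,r}\succeq k$. By monotonicity and Lemma~\ref{lem:mon},
\[
I(QF)\ge I(QE_{\lambda,r}F^+)\ge I(\delta_kF^+)=I(\delta_kF).
\]
So $Q\succeq^Fk$, contradicting $k\succ Q$. Hence $F(a)=F(k)$.

If this common value were $1$, then $\succeq^F$ would equal $\succeq$ on $\Delta^0(X)$. That is impossible, because the lottery on $\{a,z\}$ that is indifferent to $k$ becomes strictly better than $k$ when $z$ is raised.
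\end{proof}

\subsection{A restricted independence property}

\begin{lemma}
\label{lem:rec}
If $Q\in\LL$ is supported on $(-\infty,k]$ and $Q\sim x$, then $QE_{\lambda,k}\sim\delta_xE_{\lambda,k}$ for every $\lambda\in[0,1]$.
\end{lemma}

\begin{proof}
We first show that a strict preference for a lottery survives moving the outside option upward.

\begin{claim}
Let $P\in\LL$ be supported on $(-\infty,k]$, let $x<k$ and $\lambda\in(0,1)$, and suppose that $P\succ^{E_{\lambda,k}}x$. Then $P\succeq^Fx$ for every outside option $F$ that equals $\lambda$ on $(-\infty,k)$.
\end{claim}

To prove the claim, let $k\le r<r'$ and $\mu\in(0,1)$, and let $G$ be simple with jumps in $(-\infty,r]$. We show that
\begin{equation}
\label{eq:move}
P\succ^{GE_{\mu,r}}x\quad\text{implies}\quad P\succ^{GE_{\mu,r'}}x.
\end{equation}
By continuity, the hypothesis gives $z\in(r,r')$ and $x'\in(x,k)$ with $P\succeq^{GE_{\mu,z}}x'$. Let $X$ consist of $x'$, $z$ and the jumps of $P$ and $G$, and let $F_0$ mimic raising $z$ to $r'$. Lemma~\ref{lem:mon} gives $PGE_{\mu,z}\succeq^{F_0}\delta_{x'}GE_{\mu,z}$. Hence
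\[
PGE_{\mu,r'}\succeq\delta_{x'}GE_{\mu,r'}\succ\delta_xGE_{\mu,r'},
\]
which proves \eqref{eq:move}.

A simple option that equals $\lambda$ on $(-\infty,k)$ has the form $\prod_{i=1}^mE_{\lambda_i,k_i}$, with $k\le k_1<\dots<k_m$ and $\prod_i\lambda_i=\lambda$. It is reached from $E_{\lambda,k}$ by moves of the form \eqref{eq:move}: move $k$ to $k_1$, factor $E_{\lambda,k_1}=E_{\lambda_1,k_1}E_{\lambda/\lambda_1,k_1}$, move the second factor to $k_2$, and so on. Thus $P$ is strictly preferred to $x$ under every such simple option, and the claim follows from Lemma~\ref{lem:approx}.

Now let $D(\lambda):=I(QE_{\lambda,k})-I(\delta_xE_{\lambda,k})$. This function is continuous, vanishes at $0$ and $1$, and is non-negative by Lemma~\ref{lem:mon}. Suppose toward a contradiction that it is not identically zero. Then $Q$ is non-degenerate, so $x<k$. Let $\lambda^*:=\sup\{\lambda:D(\lambda)>0\}$. We have $D(\lambda^*)=0$, and $D>0$ on $(0,\lambda^*)$ by Lemma~\ref{lem:mon}.

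We may assume that $\lambda^*=1$. Indeed, (H1) provides a $u$ with ${\succeq_u}={\succeq^{E_{\lambda^*,k}}}$ on lotteries over $\operatorname{supp}Q\cup\{x,k\}$. Replace $Q$, $x$ and $k$ by their images under $u$. Then $Q\sim x$ still holds, and the new $D(\lambda)$ has the sign of the old $D(\lambda\lambda^*)$.

Let $X:=\operatorname{supp}Q\cup\{x,k,k+1,k+2\}$, and let $F$ mimic raising $k+2$ to $k+3$. By Lemma~\ref{lem:mimic}, we may take $F$ to equal some $\lambda\in(0,1)$ on $(-\infty,k]$. Since $D(\lambda)>0$, slightly worsening the probabilities in $Q$ gives a lottery $P$ with the same support such that $x\succ P$ and $P\succ^{E_{\lambda,k}}x$. By the claim, $P\succeq^Fx$. This is a contradiction, as $\succeq^F$ and $\succeq$ agree on lotteries over $X\setminus\{k+2\}$.
\end{proof}

We record some consequences. For $x\le k$, let
\[
M(x,k,\lambda):=I(\lambda\delta_x+(1-\lambda)\delta_k).
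\]
A \emph{chain} with \emph{nodes} $k_1\le\dots\le k_m$ and \emph{weight} $\prod_i\lambda_i$ is a map
\[
H=M(\cdot,k_m,\lambda_m)\circ\dots\circ M(\cdot,k_1,\lambda_1)
\]
on $(-\infty,k_1]$; the empty chain is the identity. A chain of positive weight is strictly increasing. Applying Lemma~\ref{lem:rec} repeatedly gives
\begin{equation}
\label{eq:chain}
I\Bigl(Q\prod_iE_{\lambda_i,k_i}\Bigr)=H(I(Q))\quad\text{for $Q$ supported on $(-\infty,k_1]$.}
\end{equation}

For $x\le y\le z$ with $x<z$, let $\pi(x,y,z)$ be the unique $\lambda\in[0,1]$ such that $M(x,z,\lambda)=y$. Uniqueness and the continuity of $M$ make $\pi$ continuous. It is strictly decreasing in $y$, and strictly increasing in $z$ when $x<y$.

By Lemma~\ref{lem:rec}, $M(M(x,z,\lambda),z,\mu)=M(x,z,\lambda\mu)$. Hence for $y\le z$, the ratio
\[
d_z(y):=\pi(x,y,z)/\pi(x,z-1,z)
\]
does not depend on the choice of $x\le\min\{y,z-1\}$. It is jointly continuous in $(y,z)$ and strictly decreasing in $y$, with $d_z(z)=0$ and $d_z(z-1)=1$, and
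\begin{equation}
\label{eq:d}
\pi(x,y,z)=\frac{d_z(y)}{d_z(x)},\qquad d_z(M(x,z,\lambda))=\lambda\,d_z(x).
\end{equation}

\subsection{Counting dimensions}

For $\rho\in(0,1]$ and $y<s<z$, let
\[
B_\rho(y,s,z):=\pi(M(y,s,\rho),s,z),
\]
so that $B_1=\pi$. Call a non-empty open interval $U$ \emph{self-similar} if for each $\rho$, on triples $y<s<z$ in $U$, the value $B_\rho(y,s,z)$ depends only on $\pi(y,s,z)$.

\begin{lemma}
\label{lem:dim}
Of any three disjoint non-empty open intervals, at least one is self-similar. Hence the union of the self-similar intervals is dense in $\R$.
\end{lemma}

\begin{proof}
Suppose that none of the three is self-similar. Label them $U_1,U_3,U_5$ from left to right, and let $\rho_i$ witness the failure on $U_i$.

\emph{Step 1: the values of $(B_1,B_{\rho_i})$ on triples in $U_i$ cover a non-empty open set $O_i\subseteq\R^2$.}
Parametrise triples by $(y,z,\sigma)$, where $s=M(y,z,\sigma)$, so that $B_1=\sigma$. For some $\sigma_0$, there are two pairs $(y,z)$ at which $B_{\rho_i}$ takes different values. The set of pairs $y<z$ in $U_i$ is connected. So by continuity, there is a non-empty open interval all of whose points are attained by $B_{\rho_i}$ for each $\sigma$ near $\sigma_0$.

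\emph{Step 2: a null set.}
Let $S$ consist of the eight pairs $(i,1)$ for $i=1,\dots,5$ and $(i,\rho_i)$ for $i=1,3,5$. For $t_0<\dots<t_6$, let
\[
\Phi(t):=\bigl(B_\rho(t_0,t_i,t_{i+1})\bigr)_{(i,\rho)\in S}\in\R^8.
\]
We show that the image of $\Phi$ is Lebesgue-null.

Write $\tau_z(x,y):=-\log\pi(x,y,z)$ for $x\le y<z$. By \eqref{eq:d}, $\tau_z$ is a non-negative additive function of the interval $[x,y]$. So is $\tau_z-\tau_{z'}$ for $z<z'$, because $\pi$ increases in its last argument. Both therefore increase when the interval is enlarged.

Fix $\rho$. We have $-\log B_\rho(y,s,z)=\tau_z(w,s)$, where $w:=M(y,s,\rho)$ satisfies $\tau_s(y,w)=-\log\rho$. Around any given triple, choose a box so small that throughout it,
\[
\underline y\le y\le w\le\overline w<\underline s\le s\le\overline s<\underline z\le z
\]
for some constants $\underline y,\overline w,\underline s,\overline s,\underline z$. We bound the absolute change in $\tau_z(w,s)$ when one variable rises within the box, writing $w'\ge w$ for the new value of $w$.
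\begin{itemize}[label=--]
\item If $y$ rises to $y'$, then the change is
\[
\tau_z(w,w')\le\tau_s(w,w')=\tau_s(y,y')\le\tau_{\underline s}(y,y').
\]
\item If $s$ rises to $s'$, then $\tau_z(w,w')\le\tau_{s'}(w,w')=\tau_s(y,w)-\tau_{s'}(y,w)$. So the change is at most
\[
\tau_{\underline z}(s,s')+\tau_s(\underline y,\overline w)-\tau_{s'}(\underline y,\overline w).
\]
\item If $z$ rises to $z'$, then the change is at most $\tau_z(\underline y,\overline s)-\tau_{z'}(\underline y,\overline s)$.
\end{itemize}
Each bound is the increment of an increasing function of the moving variable alone. Since $B_\rho\le1$, the same bounds apply to changes in $B_\rho$ itself.

Sum these increasing functions over the eight components of $\Phi$, and add the identity. We obtain, on a box around any given $t$, strictly increasing functions $K_0,\dots,K_6$ such that
\[
\|\Phi(t')-\Phi(t'')\|_1\le\sum_{j=0}^6|K_j(t'_j)-K_j(t''_j)|.
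\]
The image of the box under $\Phi$ is therefore a Lipschitz image of a subset of $\R^7$, and so is null in $\R^8$. Countably many such boxes cover the domain.

\emph{Step 3: outside options generate a non-null set.}
Given a preference on lotteries over $t_0<\dots<t_6$ and a pair $(i,\rho)\in S$, consider the \emph{break-even probability} $\mu$ at which $\delta_{t_0}E_{\rho,t_i}E_{\mu,t_{i+1}}$ is indifferent to $t_i$. By \eqref{eq:chain}, for strictly increasing $u$, the vector of break-even probabilities of $\succeq_u$ is $\Phi(u(t_0),\dots,u(t_6))$.

Now let $G:=\prod_{i=2}^5E_{\lambda_i,t_i}$ with $\lambda_i\in(0,1]$. Put $y_1:=t_0$ and $y_i:=M(y_{i-1},t_i,\lambda_i)$ for $i=2,\dots,5$. By \eqref{eq:chain},
\begin{align*}
I(\delta_{t_0}E_{\rho,t_i}E_{\mu,t_{i+1}}G)&=H\bigl(M(M(y_i,t_i,\rho),t_{i+1},\mu)\bigr),\\
I(\delta_{t_i}G)&=H(t_i),
\end{align*}
where $H$ is the chain formed by the factors of $G$ with index above $i$. The break-even probabilities of $\succeq^G$ are thus
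\begin{equation}
\label{eq:break}
\bigl(B_\rho(y_i,t_i,t_{i+1})\bigr)_{(i,\rho)\in S}.
\end{equation}
By (H1), this vector lies in the image of $\Phi$. Moreover, every sequence $y_1\le\dots\le y_5$ with $y_i<t_i$ arises from some choice of $t_0$ and $G$.

Take any point of $O_1\times O_3\times O_5$. For $i=1,3,5$, choose $y_i<t_i<t_{i+1}$ in $U_i$ so that the six coordinates of \eqref{eq:break} with $i$ odd equal this point. We remain free to choose $y_2\in[y_1,t_2)$ and $y_4\in[y_3,t_4)$. As we do so, the other two coordinates, $\pi(y_2,t_2,t_3)$ and $\pi(y_4,t_4,t_5)$, sweep out a rectangle of positive area. By Fubini's theorem, the image of $\Phi$ is not null, contradicting step~2.
\end{proof}

\subsection{The local form of the theory}

We use the following result (Acz\'el, 1949; see also Craigen and P\'ales, 1989).

\begin{aczel}
If $N:(0,+\infty)^2\to(0,+\infty)$ is continuous, associative and strictly increasing in each argument, then there is a continuous, strictly increasing $\varphi:(0,+\infty)\to\R$ with $\varphi(N(a,b))=\varphi(a)+\varphi(b)$ for all $a,b$.
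\end{aczel}

\begin{lemma}
\label{lem:local}
If $U$ is self-similar, then there is a $\gamma>0$ such that for all $s<z$ in $U$, $d_z^\gamma$ is an affine function of $d_s^\gamma$ on $U\cap(-\infty,s]$.
\end{lemma}

\begin{proof}
For $s<z$ in $U$, define $c_{sz}$ by
\[
c_{sz}\bigl(d_z(y)/d_z(s)\bigr):=d_s(y)\quad\text{for }y\in U,\ y\le s.
\]
This is a continuous, strictly increasing function on an interval with left endpoint $1$, where it vanishes. If $y<s$ and $q:=1/\pi(y,s,z)$, then \eqref{eq:d} gives $c_{sz}(1/B_\rho(y,s,z))=\rho\,c_{sz}(q)$ for every $\rho$. So by self-similarity, the function $c_{sz}/c_{sz}(q)$ on $[1,q]$ is the same for all pairs $(s,z)$ for which $c_{sz}(q)$ is defined. Any two of the functions $c_{sz}$ are therefore proportional on their common domain.

The domains cover $[1,+\infty)$, since $\pi$ takes every value in $(0,1)$ on triples in $U$. Rescaled to agree near $1$, the functions $c_{sz}$ thus patch together into one continuous, strictly increasing function $c$ on $[1,+\infty)$. Because $\pi$ is strictly increasing in its last argument, $d_s(y)/d_z(y)$ is strictly decreasing in $y$, so $c(q)/q$ is strictly increasing. Hence $f:=c^{-1}$ is an increasing bijection from $[0,+\infty)$ to $[1,+\infty)$, the ratio $f(r)/r$ is strictly decreasing, and there are constants $\alpha_{sz}>0$ such that
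\begin{equation}
\label{eq:f}
d_z(y)=d_z(s)\,f(\alpha_{sz}d_s(y))\quad\text{for all }y\le s<z\text{ in }U.
\end{equation}

Take $y\le s<k<z$ in $U$, and put $\beta:=\alpha_{kz}d_k(s)$, $r:=\alpha_{sk}d_s(y)$ and $\theta:=\alpha_{sz}/\alpha_{sk}$. Computing $d_z(y)/d_z(k)$ from \eqref{eq:f} in two ways gives
\begin{equation}
\label{eq:fe}
f(\beta f(r))=f(\beta)f(\theta r).
\end{equation}

We claim that for each $\beta>0$, a single $\theta>0$ satisfies \eqref{eq:fe} for all $r\ge0$. Fix $y_0<z$ in $U$. For each $s\in(y_0,z)$, the choice $k:=M(s,z,1/f(\beta))$ yields the given $\beta$. Letting $y$ range over $[y_0,s]$, we obtain \eqref{eq:fe}, with $\theta$ fixed, for all $r$ such that $f(r)\le1/\pi(y_0,s,k)$. This bound is at least $1/\pi(y_0,s,z)$, which diverges as $s\to z$. And $\theta$ cannot depend on $s$, since it is determined by \eqref{eq:fe} at any one small $r>0$. This proves the claim.

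As $f(\beta)>1$, \eqref{eq:fe} implies that $\beta f(r)>\theta r$. So $f(r)/r$ decreases to a strictly positive limit, which we make equal to $1$ by rescaling $c$. Dividing \eqref{eq:fe} by $r$ and letting $r\to+\infty$ now gives $\theta=\beta/f(\beta)$.

Let $N(a,b):=af(b/a)$. Taking $\beta=b/a$ and $r=e/b$ in \eqref{eq:fe} gives $N(a,N(b,e))=N(N(a,b),e)$. Furthermore, $N$ is continuous, and it is strictly increasing in each argument by the monotonicity of $f$ and of $f(r)/r$. Let $\varphi$ be given by Acz\'el's theorem. Since $N(a,b)$ decreases strictly to $a$ as $b$ decreases to $0$, we have $\varphi>0$ and $\varphi(0+)=0$. The range of $\varphi$ is an interval closed under addition, so it is $(0,+\infty)$. Normalise $\varphi(1)=1$.

As $N$ is homogeneous of degree one, $t\mapsto\varphi(a\varphi^{-1}(t))$ is additive and continuous for each $a>0$, hence linear. Thus $\varphi(ab)=\varphi(a)\varphi(b)$, and so $\varphi(a)=a^\gamma$ for some $\gamma>0$. Therefore $f(r)^\gamma=N(1,r)^\gamma=1+r^\gamma$, and the lemma follows from \eqref{eq:f}.
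\end{proof}

\subsection{From local to global}

\begin{lemma}
\label{lem:global}
Let $U$ and $\gamma$ be as in Lemma~\ref{lem:local}, and let $k\in U$. For every $z'>k$, $d_{z'}^\gamma$ is an affine function of $d_k^\gamma$ on all of $(-\infty,k]$.
\end{lemma}

\begin{proof}
Fix $a<x<k$. It suffices to show that
\begin{equation}
\label{eq:goal}
\frac{d_{z'}(x)^\gamma-d_{z'}(k)^\gamma}{d_{z'}(a)^\gamma-d_{z'}(k)^\gamma}
=\frac{d_k(x)^\gamma}{d_k(a)^\gamma}.
\end{equation}

Take $k<s<z<z'$ with $z\in U$, and let $F$ mimic raising $z$ to $z'$ in $X:=\{a,k,s,z\}$. By Lemma~\ref{lem:mimic}, we may take $F$ to be a positive constant on $(-\infty,k]$. For $y\in\{a,x\}$, let $Q_y$ be the lottery on $\{a,k\}$ with $I(Q_y)=y$. By \eqref{eq:chain}, $\succeq^F$ ranks $Q_yE_{\mu,z}$ strictly above $k$ if $\mu<\pi(y,k,z')$, and strictly below $k$ if $\mu>\pi(y,k,z')$.

Let $G\ge F$ be simple and constant on $(-\infty,k)$. Let $H$ be the chain formed by its factors with nodes in $[k,z)$, and $H^+$ the chain formed by the rest. Then
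\[
I(Q_yE_{\mu,z}G)=H^+(M(H(y),z,\mu))\quad\text{and}\quad I(\delta_kG)=H^+(H(k)),
\]
so under $\succeq^G$, the corresponding threshold for $\mu$ is $\pi(H(y),H(k),z)$. Each strict preference under $F$ eventually holds under $G$ as $G\searrow F$, so this threshold converges to $\pi(y,k,z')$.

Since $z$ can be taken arbitrarily close to $k$, there are points $z_n\searrow k$ in $U$ and chains $H_n$, with nodes in $[k,z_n)$ and weights $\Lambda_n>0$, such that
\begin{equation}
\label{eq:lim}
\frac{d_{z_n}(H_n(y))}{d_{z_n}(H_n(k))}\to\frac{d_{z'}(y)}{d_{z'}(k)}\quad\text{for }y\in\{a,x\}.
\end{equation}
By monotonicity and \eqref{eq:chain}, any chain $H$ with nodes in $[k,z_n)$ and weight $\Lambda$ satisfies
\begin{equation}
\label{eq:sandwich}
M(y,k,\Lambda)\le H(y)\le M(y,z_n,\Lambda)\quad\text{for }y\le k.
\end{equation}
For $y=a$, the left-hand side of \eqref{eq:lim} is therefore at least $\Lambda_nd_{z_n}(a)/d_{z_n}(k)$. Since $d_{z_n}(k)\to0$ and $d_{z_n}(a)\to d_k(a)>0$, we conclude that $\Lambda_n\to0$.

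Choose $\lambda\in(0,1)$ with $M(a,k,\lambda)\in U$. For large $n$, we have $\Lambda_n<\lambda$, so by splitting one factor in two if need be, we may write $H_n=H_n''\circ H_n'$ for chains $H_n'$ and $H_n''$, where $H_n'$ has weight $\lambda$. By \eqref{eq:sandwich}, for $y\in[a,k]$, the point $H_n'(y)$ lies in $U$ and converges to $M(y,k,\lambda)$.

A factor $M(\cdot,r,\mu)$ of $H_n''$ multiplies $d_r^\gamma$ by $\mu^\gamma$, and maps $U\cap(-\infty,r]$ into itself. So by Lemma~\ref{lem:local}, it acts there as an increasing affine map of the coordinate $d_{z_n}^\gamma$. Such maps preserve ratios of differences, whence
\[
\frac{d_{z_n}(H_n(x))^\gamma-d_{z_n}(H_n(k))^\gamma}{d_{z_n}(H_n(a))^\gamma-d_{z_n}(H_n(k))^\gamma}
=\frac{d_{z_n}(H_n'(x))^\gamma-d_{z_n}(H_n'(k))^\gamma}{d_{z_n}(H_n'(a))^\gamma-d_{z_n}(H_n'(k))^\gamma}.
\]
By \eqref{eq:lim}, the left-hand side converges to that of \eqref{eq:goal}. The right-hand side converges to that of \eqref{eq:goal} because $d_{z_n}(H_n'(y))\to d_k(M(y,k,\lambda))=\lambda d_k(y)$ and $d_k(k)=0$.
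\end{proof}

We can now finish the proof. First, all self-similar intervals have the same exponent. Let $k<k'$ lie in self-similar intervals with exponents $\gamma$ and $\gamma'$, and take $z>k'$. By Lemma~\ref{lem:global} at $k'$, we have $d_z^{\gamma'}=A+Cd_{k'}^{\gamma'}$ on $(-\infty,k']$ for some $A,C>0$. By Lemma~\ref{lem:global} at $k$, $d_z^\gamma$ is affine in $d_{k'}^\gamma$ on $(-\infty,k]$. So with $m:=\gamma'/\gamma$, the map $t\mapsto(A+Ct^m)^{1/m}$ is affine on a non-degenerate interval. Its derivative is $C(At^{-m}+C)^{1/m-1}$, so $m=1$.

Write $\gamma$ for the common exponent. By Lemmata~\ref{lem:dim} and~\ref{lem:global}, the identity
\[
d_z(y)^\gamma=d_z(k)^\gamma+\bigl[d_z(k-1)^\gamma-d_z(k)^\gamma\bigr]d_k(y)^\gamma\qquad(y\le k<z)
\]
holds for a dense set of $k$, and thus by continuity for all $k$. Hence
\[
\psi(y):=\frac{d_z(0)^\gamma-d_z(y)^\gamma}{d_z(0)^\gamma-d_z(1)^\gamma}
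\]
does not depend on the choice of $z\ge\max\{y,1\}$. The function $\psi:\R\to\R$ is continuous and strictly increasing, and for each $k$, $\psi(k)-\psi(\cdot)$ is proportional to $d_k^\gamma$ on $(-\infty,k]$. So by \eqref{eq:d},
\[
\psi(M(x,k,\lambda))=\lambda^\gamma\psi(x)+(1-\lambda^\gamma)\psi(k).
\]

Any non-degenerate $P\in\LL$ can be written as $QE_{\lambda,k}$, where $k$ is its greatest atom and $Q$ has one atom fewer. Then $I(P)=M(I(Q),k,\lambda)$ by Lemma~\ref{lem:rec}, and $P^\gamma=\lambda^\gamma Q^\gamma+(1-\lambda^\gamma)\delta_k$. Induction on the number of atoms gives $\psi(I(P))=\int\psi\dd(P^\gamma)$, which is (c). \qed

\section{Proof of Proposition~\ref{prop:rdu}}
\label{app:rdu}

Suppose that (ii) holds. Fix $p\in\Delta^0(X)$ and $x\in X$, and write $P:=p_v$ and $\ell:=v(x)$. For admissible $F$,
\begin{align*}
I(PF)-I(\delta_\ell F)&=\int\bigl[\delta_\ell\,g(F)-g(PF)\bigr]\\
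&\ge\int g(F)\bigl[\delta_\ell-g(P)\bigr]\ge g(F(\ell))\,[I(P)-\ell].
\end{align*}
The last step holds because $g(F)$ is increasing, while $\delta_\ell-g(P)$ is non-positive below $\ell$ and non-negative above it. So $p\succeq_vx$ implies $p\succeq_{v,F}x$, and likewise for strict preference if $F(\ell)>0$.

If $F(\ell)=0$, then $x$ is a worst alternative by admissibility, so the second integrand is non-negative. If in addition $p\succ_vx$, then by admissibility this integrand is strictly positive just below the greatest atom of $P$. Hence $p\succ_{v,F}x$, and (i) holds.

Conversely, suppose that (i) holds, and fix $a,b\in(0,1)$; the other cases of (ii) are trivial. Let $x:=1-g(a)$ and $X:=\{0,x,1\}$, with $v$ the identity. The lottery $P:=a\delta_0+(1-a)\delta_1$ is indifferent to $x$. With $F:=b+(1-b)\delta_1$, property (i) gives
\[
1-g(ab)=I(PF)\ge I(\delta_xF)=1-g(a)g(b),
\]
which is (ii). \qed

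\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Acz\'el, J. (1949). Sur les op\'erations d\'efinies pour nombres r\'eels. \emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 76, 59--64.
\item Bohnenblust, F. (1940). An axiomatic characterization of $L_p$-spaces. \emph{Duke Mathematical Journal}, 6, 627--640.
\item Craigen, R., and P\'ales, Z. (1989). The associativity equation revisited. \emph{Aequationes Mathematicae}, 37, 306--312.
\item Curello, G., Sinander, L., and Whitmeyer, M. (2025). Outside options and risk attitude. arXiv:2509.14732, version of 18 September 2025.
\item Diecidue, E., Schmidt, U., and Zank, H. (2009). Parametric weighting functions. \emph{Journal of Economic Theory}, 144, 1102--1118.
\item Grant, S., and Kajii, A. (1998). AUSI expected utility: An anticipated utility theory of relative disappointment aversion. \emph{Journal of Economic Behavior and Organization}, 37, 277--290.
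\item Gul, F. (1991). A theory of disappointment aversion. \emph{Econometrica}, 59, 667--686.
\item Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica}, 32, 122--136.
\item Quiggin, J. (1982). A theory of anticipated utility. \emph{Journal of Economic Behavior and Organization}, 3, 323--343.
\item Safra, Z., and Segal, U. (1998). Constant risk aversion. \emph{Journal of Economic Theory}, 83, 19--42.
\item Tversky, A., and Kahneman, D. (1992). Advances in prospect theory: Cumulative representation of uncertainty. \emph{Journal of Risk and Uncertainty}, 5, 297--323.
\item Whitmeyer, M. (2026). To gamble, perchance to grow. arXiv:2606.19175.
\item Yaari, M. E. (1969). Some remarks on measures of risk aversion and on their uses. \emph{Journal of Economic Theory}, 1, 315--329.
\end{list}

\end{document}
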